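\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Undominated Equilibria of Tiered Admissions:\\ Universality and the Welfare of Top-Tier Schools}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many admission systems fill one tier of schools at a time. When each tier ranks students by its own exam, all pure Nash equilibria are known to be stable. We show that this prediction can rest entirely on dominated strategies. Once these are excluded, two tiers and two exams reproduce the Nash equilibria of every finite game, and finding even a constant approximation to an equilibrium is PPAD-hard. For arbitrary priorities, quotas and tiers, we give a necessary and sufficient condition for a pure undominated equilibrium always to exist. The same condition governs welfare. If it holds, tiering can always leave top-tier schools with no gain. If it fails, then for some preferences tiering harms them in every undominated equilibrium. Finally, with one exam per tier, every mixed equilibrium is stable up to a number of students and seats that does not grow with the population.
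\end{abstract}

\section{Introduction}

College admissions in China and high school admissions in Turkey proceed in rounds. Each round fills one tier of schools, and an admitted student leaves the market. \citet{xie} models such systems by the tiered deferred acceptance (TDA) mechanism, which runs deferred acceptance (DA) in each tier in turn, and asks whether the top tier benefits from going first, as policy makers intend.

The existing theory predicts stability. Every stable matching is a pure Nash equilibrium outcome. If the priorities within each tier are acyclic, as they are when each tier uses one exam, there are no other pure equilibrium outcomes \citep{dur,xie}. In that case no school does worse than under DA.

However, the equilibria behind these results may require a student not to apply to her favorite school, even though it is in the first tier and applying is free. \citet{xie} gives examples in which excluding such dominated strategies removes some equilibria. It can in fact remove all pure equilibria and reverse the welfare conclusion.

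\begin{example}\label{ex:main}
Schools $a$ and $c$ form tier 1 and rank three students $1\succ2\succ3$. School $b$ forms tier 2 and ranks them $3\succ2\succ1$. Each school has one seat. Being unassigned is worth $0$, a dash marks an unacceptable school, and $\alpha,\beta\in(0,1)$:
\begin{center}
\begin{tabular}{c|ccc}
 & $a$ & $b$ & $c$\\ \hline
$u_1$ & $\alpha$ & $1$ & --\\
$u_2$ & -- & $1$ & $\beta$\\
$u_3$ & $1$ & $1/2$ & --
\end{tabular}
\end{center}
The only stable matching is $((1,a),(2,c),(3,b))$, and every pure Nash equilibrium produces it.

For student 3 it is dominant to apply to $a$ and then to $b$. Each of the others can \emph{commit} to her tier 1 school, which will admit her, or \emph{wait} for $b$. If student 1 waits, student 3 enters $a$, so student 1 obtains $b$ unless student 2 also waits. If student 2 waits, she obtains $b$ exactly when student 1 waits, since otherwise student 3 takes it. With student 1 choosing the row, the payoffs are
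\begin{center}
\begin{tabular}{c|cc}
 & commit & wait\\ \hline
commit & $\alpha,\ \beta$ & $\alpha,\ 0$\\
wait & $1,\ \beta$ & $0,\ 1$
\end{tabular}
\end{center}
This game has a unique equilibrium: student 1 waits with probability $\beta$ and student 2 with probability $1-\alpha$. When both wait, $a$ enrolls 3 instead of 1, $b$ enrolls 2 instead of 3, and $c$ stays empty. So all three schools are harmed with probability $\beta(1-\alpha)$, which can be arbitrarily close to one. No school ever gains.\hfill$\square$
\end{example}

This paper develops the theory of undominated equilibria, pure and mixed, in four theorems.

First, the conflict in Example~\ref{ex:main} can be composed without limit. For every finite game there is a market with two tiers and one exam per tier whose undominated equilibria project exactly onto the Nash equilibria of that game (Theorem~\ref{thm:universal}). Each student in this market finds at most two schools acceptable. One tier boundary thus turns a dominant-strategy mechanism into one that is as hard to predict as an arbitrary game.

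Second, we find exactly when randomization can be avoided. A pure undominated equilibrium exists for all preferences if and only if priorities satisfy \emph{cross-tier acyclicity} (Theorem~\ref{thm:pure}). This condition concerns the cycles of \citet{ergin} that join different tiers, which are the cycles that play no role in the stability theorem of \citet{xie}.

Third, we answer the welfare question for every choice of priorities, quotas and tiers (Theorem~\ref{thm:welfare}). Under cross-tier acyclicity, some undominated equilibrium always gives each top-tier school exactly its DA class. Otherwise, each top-tier school is harmed in every undominated equilibrium for some preferences. So a design that ever assures a top-tier school of a gain must, for other preferences, assure it of a loss.

Fourth, we address the question about large markets raised by \citet{xie}. Suppose that each tier uses one exam, that there are $m$ schools, and that utility differences are bounded below. Then in every mixed equilibrium, all but $O(m^2)$ students in expectation receive their seat in one fixed matching, which is stable after adjusting $O(m^2)$ seats (Theorem~\ref{thm:large}). Neither bound depends on the number of students or on the quotas.

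Section~\ref{sec:model} sets up the model, and Sections~\ref{sec:universal}--\ref{sec:large} present the four theorems. Section~\ref{sec:discussion} discusses their scope, Section~\ref{sec:literature} compares them with earlier work, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the proofs and Appendix~\ref{app:example} a further example.

\section{Model}\label{sec:model}

There are finite sets $I$ of \textbf{students} and $S$ of \textbf{schools}. School $s$ has a \textbf{quota} $q_s\ge1$ and a strict \textbf{priority} order $\succ_s$ on $I$. We write $A\succ_s j$ when every member of $A$ has higher priority than $j$ at $s$. The schools are divided into nonempty \textbf{tiers} $S_1,\dots,S_T$, and $t_s$ is the tier of $s$. The schools in $S_1$ are the \textbf{top-tier} schools. As in \citet{xie}, we call $(q,\succ,t)$ a \textbf{generalized priority structure}.

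Student $i$ maximizes the expectation of an injective \textbf{utility} $u_i:S\cup\{\emptyset\}\to\mathbb R$. Here $\emptyset$ means being unassigned, and $u_i(\emptyset)=0$. School $s$ is \textbf{acceptable} to $i$ if $u_i(s)>0$. All these data are common knowledge, and together they form a \textbf{market}.

A \textbf{matching} is a map $\mu:I\to S\cup\{\emptyset\}$ such that the \textbf{class} $\mu^{-1}(s)$ of each school has at most $q_s$ members. Student $i$ \textbf{desires} $s$ if she prefers it to $\mu(i)$. The matching is \textbf{stable} if nobody has an unacceptable school, and whenever $i$ desires $s$, school $s$ is full and $\mu^{-1}(s)\succ_s i$. There is a \textbf{student-optimal stable matching} (SOSM), which every student weakly prefers to every stable matching \citep{gs}.

The SOSM is our benchmark for schools. A school is \textbf{weakly worse off} under a matching if its class can be mapped injectively into its SOSM class, with each student mapped to one of weakly higher priority. It is \textbf{harmed} if, in addition, the two classes differ. These comparisons hold for every responsive preference that ranks any student above an empty seat.

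\subsection{Mechanisms}

A \textbf{list} is a sequence of distinct schools. In the \textbf{DA mechanism}, students apply down their lists. Each school holds its best applicants up to its quota and rejects the others, until no application remains to be made. The result $DA(Q)$ is the student-optimal stable matching for the submitted lists $Q$, and the truthful list is a dominant strategy \citep{df,roth}.

The \textbf{TDA mechanism} has $T$ rounds. Round $k$ runs DA on the schools of $S_k$ and the students who are still unassigned, and its assignments are final. Only the order of schools within each tier matters. We may therefore take a \textbf{report} to be an \textbf{aligned} list, meaning one along which tiers weakly increase. On aligned lists, TDA and DA give the same matching \citep[Lemma 3]{xie}.

\subsection{Equilibrium}

A report is \textbf{dominated} if another report gives the student a weakly better assignment against all reports of the others, and a strictly better one against some. An \textbf{undominated equilibrium} is a Nash equilibrium, possibly mixed, that puts no weight on dominated reports. One always exists, because every equilibrium of the game restricted to undominated reports is an equilibrium of the full game.

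Two kinds of students recur. A student is \textbf{plain} if her truthful list is aligned. She is a \textbf{chooser} if she has exactly two acceptable schools $a$ and $b$, with $t_a<t_b$, and prefers $b$. A chooser \textbf{commits} if she reports $(a,b)$ and \textbf{waits} if she reports $(b)$. Up to changes that never affect the matching, she has no other undominated reports (Lemma~\ref{lem:reduce}). So she has a well-defined \textbf{waiting probability} in every undominated equilibrium.

\section{Universality of the TDA Mechanism}\label{sec:universal}

We begin with a class of markets in which every pure Nash equilibrium is stable.

\begin{definition}
A market is \textbf{exam-based} if schools in the same tier have the same priority order. It is \textbf{simple} if, in addition, there are two tiers, every quota is at most two, and each student finds at most one school per tier acceptable.
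\end{definition}

We view a mixed profile of a finite game as a point of $[0,1]^d$, where $d$ is the total number of pure strategies of all players.

\begin{theorem}\label{thm:universal}
For every finite game $G$ there is a simple market with $d$ designated choosers such that the following are equivalent for $\xi\in[0,1]^d$:
\begin{enumerate}
\item $\xi$ is a Nash equilibrium of $G$;
\item $\xi$ is the vector of waiting probabilities of the designated choosers in some undominated equilibrium of the TDA mechanism.
\end{enumerate}
If $G$ has rational payoffs, the market can be constructed in polynomial time.
\end{theorem}

The idea of the proof is as follows. A chooser who waits frees a tier 1 seat. A plain student takes it and so disappears from a tier 2 school, where her absence improves the chances of other choosers. These chances are products of probabilities, and the indifference conditions in Example~\ref{ex:main} invert them. Thus a variant of that example acts as an arithmetic gate.

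The difficulty is that payoffs cannot be chosen freely. A chooser has a single utility parameter and frees a single seat. That seat must both sustain her own mixing and carry her output to the next gate. We let her share a two-seat school with a student who randomizes independently, which yields two different affine functions of her waiting probability. The resulting gate computes $w\mapsto 1/w+\gamma$, subject to a cap, where $w$ is the product of its inputs. We show that this one gate generates all of arithmetic, and use it to impose Nash's fixed point equation for $G$.

An \textbf{undominated $\varepsilon$-equilibrium} is a mixed profile on undominated reports from which no student can gain more than $\varepsilon$ by deviating.

\begin{corollary}\label{cor:hard}
Consider simple markets in which all utilities are at most $1$.
\begin{enumerate}
\item Every nonempty compact semialgebraic subset of $[0,1]^d$ is the set of waiting probabilities of $d$ choosers across the undominated equilibria of some such market.
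\item Computing an undominated equilibrium exactly is FIXP-hard.
\item For some constant $\varepsilon>0$, computing an undominated $\varepsilon$-equilibrium is PPAD-hard.
\end{enumerate}
\end{corollary}

In contrast, an equilibrium that may use dominated reports is easy to find: each student lists only her SOSM assignment \citep[proof of Theorem 1]{xie}.

\section{Existence of Pure Equilibria}\label{sec:pure}

We now allow arbitrary priorities, quotas and tiers.

\begin{definition}
Distinct schools $a$ and $b$ \textbf{form a cycle} if there are disjoint sets $A,B\subseteq I$ with $|A|=q_a$ and $|B|=q_b$, and students $i\in A$, $k\in B$ and $j\notin A\cup B$, such that
\begin{equation}\label{eq:cycle}
B\succ_b j\succ_b i\qquad\text{and}\qquad A\succ_a k .
\end{equation}
\end{definition}

This is the cycle of \citet{ergin}. The relation is symmetric in $a$ and $b$ (Lemma~\ref{lem:sym}).

\begin{definition}
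A generalized priority structure is \textbf{cross-tier acyclic} if there are no three distinct schools $a,b,c$ such that $a$ and $b$ form a cycle, $t_a<t_b$ and $t_c<t_b$.
\end{definition}

If the top tier has at least two schools, the condition says simply that no two schools in different tiers form a cycle.

\begin{theorem}\label{thm:pure}
The TDA mechanism has a pure undominated equilibrium for every utility profile if and only if $(q,\succ,t)$ is cross-tier acyclic.
\end{theorem}

Necessity follows by embedding Example~\ref{ex:main}. For sufficiency, each student lists her SOSM school, preceded by all better schools in the same or earlier tiers. We show that this beginning can be completed to an undominated report. A profitable deviation would then produce a Pareto improvement on the SOSM in which someone changes tier. The main step is to shorten the resulting exchange until it is a cycle of two schools, while keeping it across tiers.

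\section{Welfare Analysis of Schools}\label{sec:welfare}

Consider a designer who knows quotas and priorities, but must fix the tiers before knowing preferences. The next theorem describes her options.

\begin{theorem}\label{thm:welfare}
Fix any generalized priority structure.
\begin{enumerate}
\item Suppose it is cross-tier acyclic. Then for every utility profile there is a pure undominated equilibrium in which each top-tier school enrolls exactly its SOSM class, and every school is weakly worse off.
\item Suppose it is not. Then for every top-tier school $s^*$ and every $\varepsilon\in(0,1)$ there is a utility profile with the following property. In every undominated equilibrium, every school is weakly worse off with probability one, and with probability at least $1-\varepsilon$ the matching is unstable and $s^*$ is harmed.
\end{enumerate}
\end{theorem}

In the first case, any gain to the top tier depends on which equilibrium is played. In the second, there are preferences at which no choice of undominated equilibrium prevents a loss.

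For a designer who does not know priorities, \citet[Theorem 3]{xie} shows that only one kind of tier structure protects a school in all pure Nash equilibria, namely one school per tier. With three or more schools, this protection does not extend to undominated equilibria.

\begin{corollary}\label{cor:finest}
Suppose that $|I|\ge3$ and at least two schools precede the last tier. For every school $s^*$ and every $\varepsilon\in(0,1)$, there are quotas, priorities and utilities such that $s^*$ is harmed with probability at least $1-\varepsilon$ in every undominated equilibrium.
\end{corollary}

\section{Large Markets}\label{sec:large}

The markets in Theorem~\ref{thm:universal} have many small schools. When schools are few and large, randomization affects only a few students.

Say that utilities have \textbf{gap} $\delta\in(0,1]$ if they are at most $1$ and, for each student, any two outcomes among $\emptyset$ and her acceptable schools differ in utility by at least $\delta$.

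\begin{theorem}\label{thm:large}
Consider an exam-based market with $m$ schools, any number of tiers, and utility gap $\delta$. For every mixed Nash equilibrium of the TDA mechanism there are integer quotas $q^*\ge0$ and a matching $\mu^*$, stable under $q^*$, such that the random equilibrium matching $\nu$ satisfies
\[
\E\,\bigl|\{i:\nu(i)\ne\mu^*(i)\}\bigr|\le\frac{64m^2}{\delta^3}
\qquad\text{and}\qquad
\sum_{s\in S}|q^*_s-q_s|\le\frac{144m^2}{\delta^3}.
\]
\end{theorem}

The proof bounds the amount of randomness in terms of itself. If $D$ students have uncertain assignments, the number of seats left at any point fluctuates by about $\sqrt D$. In equilibrium, a student accepts an uncertain assignment only if she is near the margin of some school, and fluctuations of this size leave room for only $O(\sqrt D)$ such students per school. Hence $D=O(m\sqrt D)$.

Disjoint copies of Example~\ref{ex:main} with $\alpha=\beta=1/2$ show that the first bound must grow at least linearly in $m$. The adjustment of quotas cannot be dropped. In Example~\ref{ex:large}, which has five schools, an arbitrarily large top-tier school loses its entire stable class.

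\section{Discussion}\label{sec:discussion}

\subsection{One Exam}
Theorem~\ref{thm:universal} uses as few tiers and exams as possible. With one tier, truth-telling is dominant. With one priority order for all tiers, a student's assignment does not depend on the reports of those below her. By induction down the order, in every mixed equilibrium each student receives her best remaining option with probability one, so the outcome is the SOSM.

\subsection{Refinements and Timing}
Every trembling-hand perfect equilibrium is undominated. So part 2 of Corollary~\ref{cor:hard}, part 2 of Theorem~\ref{thm:welfare} and Corollary~\ref{cor:finest} also hold for perfect equilibria. In a simple market, a student who reaches round 2 has at most one acceptable school left, and applying to it is optimal whatever happened in round 1. Announcing the results of round 1 therefore leaves the game between committing and waiting unchanged, as long as students make this application.

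\subsection{Naive Students}
A naive student applies to all her acceptable schools, in their true order within each tier. This is optimal for a student who ranks those schools first by tier and then by true preference. Theorem~\ref{thm:large} therefore covers any mixture of naive and sophisticated students, with stability defined by these modified preferences for the naive ones.

\section{Related Literature}\label{sec:literature}

The closest work is \citet{xie}, from which we take the model and the welfare question. That paper characterizes when all pure Nash equilibria are stable, and treats undominated equilibria through examples and a dominance result within tiers. Its theorems concern pure equilibria in which dominated reports are allowed, so they are consistent with ours. Stability results for related sequential mechanisms appear in \citet{westkamp}, \citet{dur} and \citet{andersson}, and for one-round mechanisms in \citet{es} and \citet{hk}. The last paper also gives unstable undominated equilibria of DA with short lists.

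Two papers study other forms of early commitment. \citet{bonkoungou} uses a refinement based on undominated play to show that an early decision game can improve on DA for students. \citet{yamanaka} combines the Boston mechanism with DA in two stages, and shows that under Ergin's acyclicity some subgame perfect equilibrium yields the SOSM. Our condition for the TDA game is both necessary and sufficient, and places no separate restriction on cycles within a tier. The proof adapts the shortening of cycles in \citet{ergin} and uses the stable improvement cycles of \citet{ee}. Student 2 in Example~\ref{ex:main} is an interrupter in the sense of \citet{kesten}.

Simulating arithmetic by indifference conditions is the method of \citet{dgp} and \citet{ey}. Universality results for general games are due to \citet{datta} and \citet{vv}, among others. Those constructions choose payoff tables freely, whereas ours must obtain all payoffs from two rankings and a seat count. For school choice with short lists and incomplete information, \citet{gimbert} place equilibrium computation in FIXP and PPAD, and observe that it is easy under complete information. Corollary~\ref{cor:hard} gives hardness for TDA under complete information.

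Approximate ex post properties of equilibria in large games go back at least to \citet{kalai}. \citet{al} describe stable matchings by cutoffs, and \citet{artemov} obtain asymptotic stability of DA when students make mistakes. Theorem~\ref{thm:large} also uses cutoffs, but it applies to each finite market, needs no limit economy, and gives an error independent of the population.

\section{Conclusion}\label{sec:conclusion}

When students avoid dominated strategies, what matters is whether priorities agree across tiers. Two different exams are enough to generate every finite game, and cycles across tiers expose the top-tier schools to losses in every equilibrium. Removing those cycles restores pure equilibria, but also removes any assured benefit from going first.

Two questions remain open. One is whether the error in Theorem~\ref{thm:large} is linear or quadratic in the number of schools. The other is how often tiering harms the top tier under empirically realistic distributions of preferences and scores.

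\appendix
\section{Proofs}\label{app:proofs}

We first describe the reports that a student may use. Given the lists $Q_{-i}$ of the others, school $s$ is \textbf{attainable} for $i$ if DA assigns her to $s$ when she lists only $s$. Two reports of $i$ are \textbf{equivalent} if they give the same matching against all reports of the others. The following facts about DA are elementary; compare \citet{kw} for the third.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Under DA, any list gives $i$ its first attainable entry, or $\emptyset$ if it has none.
\item Suppose some matching fills each school in $Z\subseteq S$ with students who have higher priority there than $i$. Then there are reports of the others at which exactly the schools in $Z$ are unattainable for $i$.
\item Two reports that always give $i$ the same assignment are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
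By strategy-proofness, a list gives $i$ the outcome it ranks highest among those she can obtain with some list. In particular, she can obtain $s$ with some list if and only if she obtains it with $(s)$. This proves part 1. For part 2, let the students who fill $Z$ list only their own school, and let all others list nothing.

For part 3, let $\Lambda$ be the longest common beginning of two distinct such reports. Suppose that at some $Q_{-i}$ no entry of $\Lambda$ is attainable. By stability, $DA(\Lambda,Q_{-i})$ fills the schools of $\Lambda$ with students above $i$. By part 2, there are reports at which exactly these schools are unattainable. There the two reports give $i$ different assignments, a contradiction. So $i$ never applies beyond $\Lambda$, and DA runs identically under both reports.
\end{proof}

Suppose every student is plain or a chooser. In the \textbf{reduced game}, plain students report truthfully and choosers commit or wait.

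\begin{lemma}\label{lem:reduce}
Every undominated report of a plain student is equivalent to her truthful list, and every undominated report of a chooser is equivalent to committing or to waiting. Hence every undominated equilibrium induces an equilibrium of the reduced game with the same distribution of matchings.

Conversely, suppose each chooser has at least $q_b$ students above her at her later school $b$. Then every equilibrium of the reduced game is an undominated equilibrium.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:basic} throughout. A plain student's truthful list is always optimal. For a chooser with schools $a$ and $b$, the report $(a,b)$ is always at least as good as any report containing $a$, since $b$ cannot precede $a$. Likewise, $(b)$ is always at least as good as any report omitting $a$. An undominated report must therefore always give the same assignment as one of these lists, so it is equivalent to it.

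The same comparisons show that an equilibrium of the reduced game is an equilibrium of the full game. It remains to show that waiting and committing are undominated. A report dominating $(b)$ must give $b$ when all schools are attainable. So it begins with $b$ and continues only with unacceptable schools, and it is never strictly better. A report dominating $(a,b)$ must give $a$ when only $b$ is unattainable, a case that occurs by hypothesis. So it begins with $a$, and among such reports $(a,b)$ is always optimal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}

Every student in the construction is a chooser or a plain student, whom we call a \textbf{relay}. A chooser has utility $1$ for her tier 2 school. Her utility for her tier 1 school is a number in $(0,1)$, her \textbf{threshold}. A relay has utility $1$ for one tier 1 school and utility $1/2$ for at most one tier 2 school. All other schools are unacceptable.

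The \textbf{signal} of a relay is the probability that she is admitted in round 1. A relay \textbf{carries} a quantity $v$ if her signal is $\kappa v$, where the \textbf{scale} $\kappa>0$ is a constant fixed by the construction.

\subsubsection*{Step 1: The Gate}

A gate has tier 1 schools $a,a',a^\circ$ and tier 2 schools $b,b^\circ$. School $a$ has two seats and the others have one. The gate has eight students, with the following acceptable schools:
\begin{center}
\begin{tabular}{l|cc@{\qquad\qquad}l|cc}
choosers & tier 1 & tier 2 & relays & tier 1 & tier 2\\ \hline
leader & $a$ & $b$ & upper & $a$ & see below\\
rival & $a'$ & $b$ & lower & $a$ & see below\\
coin & $a$ & $b^\circ$ & side & $a'$ & see below\\
partner & $a^\circ$ & $b^\circ$ & auxiliary & $a^\circ$ & $b^\circ$
\end{tabular}
\end{center}
One of the upper and lower relays is the \textbf{feedback} relay, and her tier 2 school is $b$. The other is the \textbf{output} relay. An output or side relay may be used as an \textbf{input} of one other gate, which means that her tier 2 school is that gate's school $b$. If unused, she has no acceptable tier 2 school. Each gate has at most two inputs.

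The market is a union of gates. The two exams rank students by role, in any order within each group:
\begin{align*}
\text{tier 1:}&\quad \text{choosers}\ \succ\ \text{upper relays}\ \succ\ \text{other relays},\\
\text{tier 2:}&\quad \text{relays}\ \succ\ \text{rivals and coins}\ \succ\ \text{leaders and partners}.
\end{align*}
This market is simple, and both parts of Lemma~\ref{lem:reduce} apply. So we may work in the reduced game. A chooser who commits is always admitted. She therefore compares her threshold with her probability of admission if she waits.

Suppose the product of the input signals is $\kappa w$, where $\kappa$ is a known constant and $w$ lies in a known compact interval of positive numbers. With no inputs, $\kappa=w=1$. The gate has a \textbf{shift} $\gamma\ne0$ and a \textbf{range} $K\ge\kappa$. Put $p=|\gamma|/(K+|\gamma|)$.

Give the partner threshold $1-p$ and the coin threshold $1/2$. The partner, coin and auxiliary relay then play the roles of students 1, 2 and 3 in Example~\ref{ex:main}, whatever anyone else does. Their game has a unique equilibrium, in which the coin waits with probability $p$.

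Let $x$ and $y$ be the waiting probabilities of the leader and the rival. The side relay has signal $y$. The upper relay is admitted to $a$ when the leader or the coin waits, and the lower relay when both wait. Their signals are
\[
p+(1-p)x=\frac{Kx+|\gamma|}{K+|\gamma|}\qquad\text{and}\qquad px=\frac pK\,Kx .
\]
So they carry $Kx+|\gamma|$ and $Kx$, both with scale less than $1/K$. Let the feedback relay be the lower one if $\gamma>0$ and the upper one if $\gamma<0$. In either case she carries
\[
\psi(x)=Kx+\max(-\gamma,0)
\]
with some scale $\sigma<1/K$, and the output relay carries $\psi(x)+\gamma$.

Choose $\lambda>0$ smaller than $1/\kappa$ and than every possible $w$. Give the rival threshold $\kappa\sigma$ and the leader threshold $\kappa\lambda\,\sigma\psi(1)$. Both lie in $(0,1)$, since $\kappa\le K$ and $\sigma\psi(1)$ is a probability.

\begin{lemma}\label{lem:gate}
Suppose $1/w+\gamma\ge0$. There is a pair $(x,y)$ at which the leader and the rival both best respond. Every such pair satisfies
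\[
\psi(x)=\min\{1/w,\ \psi(1)\},
\]
and if $0<x<1$, then $y=1-\lambda/w$.
\end{lemma}

\begin{proof}
The admission of an output relay in round 1 depends only on the leader and coin of her gate, and that of a side relay only on the rival of her gate. So the admissions of the inputs are independent of each other and of the choosers in the present gate.

A waiting rival obtains $b$ exactly when the inputs and the feedback relay are admitted in round 1. This has probability $\kappa w\,\sigma\psi(x)$. A waiting leader also needs the rival to commit, so her probability is $\kappa w\,\sigma\psi(1)(1-y)$. The best response conditions are therefore
\begin{align*}
w\psi(x)>1&\Rightarrow y=1, & w\psi(x)<1&\Rightarrow y=0,\\
w(1-y)>\lambda&\Rightarrow x=1, & w(1-y)<\lambda&\Rightarrow x=0.
\end{align*}
The hypothesis gives $w\psi(0)\le1$. If $w\psi(x)>1$, then $y=1$ and so $x=0$, a contradiction. If $w\psi(x)<1$, then $y=0$ and so $x=1$. This proves the formula for $\psi(x)$. If $0<x<1$, the leader is indifferent, which gives the formula for $y$.

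For existence, define $x$ by the formula. If $\psi(x)=1/w$, take $y=1-\lambda/w$, so that both are indifferent. Otherwise $x=1$, and we take $y=0$.
\end{proof}

\subsubsection*{Step 2: Arithmetic}

In this step, all quantities lie in known compact intervals of positive numbers. If $K$ is large enough, the output of a gate carries $1/w+\gamma$, and its scale can be made as small as we wish. We take $K$ large unless stated otherwise. Multiplying a quantity by a positive constant only changes its scale, and a gate without inputs supplies a constant.

\emph{Affine maps.} Let $H$ exceed all possible values of $v$. Three gates in sequence, with shifts $-1/(2H)$, $2H$ and $-1/(4H)$, compute
\[
v\ \longmapsto\ \frac{2H-v}{2Hv}\ \longmapsto\ \frac{4H^2}{2H-v}\ \longmapsto\ \frac{H-v}{4H^2}.
\]
So we can compute $H-v$. Doing this once or twice gives every nonconstant affine map that is positive on the interval of $v$. In particular, the identity map lets us reduce any scale to at most $1$, which we do after each operation.

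\emph{Reciprocals and products.} A gate with shift $1$, followed by subtraction of $1$, computes $1/v$ from one input and $1/(vv')$ from two. A further reciprocal gives $vv'$.

\emph{Copies.} In a gate with input $v$ and shift $1$ we have $0<x<1$. The output relay carries $1/v+1$ and the side relay carries $1-\lambda/v$. An affine map and a reciprocal recover $v$ from each of them.

\emph{Maximum with one.} A gate with input $v$, shift $1$ and range $K=1$ computes $\min(1/v,1)+1$. Subtracting $1$ and inverting gives $\max(v,1)$.

\emph{Sums, differences and maxima.} These follow from
\[
v\pm v'=v'\,(v/v'\pm1)\qquad\text{and}\qquad \max(v,v')=v'\max(v/v',1),
\]
where a difference is taken only if it has a known positive lower bound.

\emph{Signed quantities.} Represent $f\in[-M,M]$ by $\hat f=f+2M$. If the results also lie in $[-M,M]$, then $-f$, $f+g$, $\max(f,g)$ and $fg$ are represented by
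\[
4M-\hat f,\quad \hat f+\hat g-2M,\quad \max(\hat f,\hat g),\quad
(\hat f\hat g+4M^2+2M)-2M(\hat f+\hat g).
\]
We can also divide by a quantity known to be at least $1$, by first recovering it from its representation.

Thus any circuit built from these operations, with intermediate values bounded by $M$, is simulated by an acyclic network of gates. By Lemma~\ref{lem:gate} and induction along the network, the best response conditions of its choosers can be satisfied, and they force each relay that we use to carry the intended quantity.

Each operation takes a bounded number of gates. Since the scales of its inputs are at most $1$, its ranges, shifts and output scales can be chosen from $M$ and its own constants alone. Only the thresholds depend on the actual input scales. So with rational data all parameters have polynomial size.

\subsubsection*{Step 3: Closing the Loop}

For a mixed profile $\xi$ of $G$ and a pure strategy $h$, let $g_h(\xi)$ be the positive part of the gain that its owner obtains by switching to $h$. \citet{nash} shows that the equilibria of $G$ are exactly the fixed points, among mixed profiles, of
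\[
\Phi_h(\xi)=\frac{\xi_h+g_h(\xi)}{1+\sum_{h'}g_{h'}(\xi)},
\]
where $h'$ runs over the strategies of the same player.

Let $\pi$ be the following retraction of $[0,1]^d$ onto the mixed profiles. Go through each player's strategies in order, give $h$ the smaller of $\xi_h$ and the probability not yet used, and give the last strategy all that remains. The fixed points of $F=\Phi\circ\pi:[0,1]^d\to[0,1]^d$ are the equilibria of $G$. Moreover, $F$ has a circuit of the kind in Step 2, whose size and $\log M$ are polynomial in the size of $G$.

For each $h$, create a \textbf{state gate} with shift $1$ and range $3$. If its leader waits with probability $x_h$, its output carries $1+3x_h\in[1,4]$. From these outputs, use Step 2 to compute
\[
\xi_h=\min\{\max\{3x_h-1,0\},1\}\quad(h=1,\dots,d),
\]
and then $F(\xi)$. Give state gate $h$ an input carrying $1/(1+F_h(\xi))$. Finally, create a \textbf{readout gate} with shift $-1$, range $1$ and an input carrying $1/(1+\xi_h)$. Its leader is the $h$th designated chooser. The intervals needed in Step 2 are valid for all $(x_1,\dots,x_d)\in[0,1]^d$.

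In any equilibrium, Lemma~\ref{lem:gate} applied to state gate $h$ gives $3x_h=1+F_h(\xi)$. Hence $\xi=F(\xi)$. In the readout gate $\psi(x)=x+1$, so its leader waits with probability $\xi_h$.

Conversely, let $\xi$ be a fixed point of $F$. Let all coins and partners play their equilibrium, and set $x_h=(1+\xi_h)/3$. Choose best responses in the gates other than the state gates, in order along the network. The input of state gate $h$ then carries $1/(1+\xi_h)$. Lemma~\ref{lem:gate} provides a pair of best responses for this gate, and its first coordinate must be the chosen $x_h$. This completes an equilibrium whose designated waiting probabilities are $\xi$.\qed

\subsection{Proof of Corollary \ref{cor:hard}}

\citet{vv} show that every nonempty compact semialgebraic subset of $[0,1]^d$ is a coordinate projection of the equilibrium set of a finite game. \citet{ey} show that computing an equilibrium of a three-player game is FIXP-complete. Parts 1 and 2 follow from Theorem~\ref{thm:universal}.

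For part 3 we use the theorem of \citet{rubinstein}. For some rational $\varepsilon_0>0$, it is PPAD-hard to find an $\varepsilon_0$-equilibrium of a game in which each player has two actions, has payoffs in $[0,1]$, and interacts with at most three others. Round all payoffs down to multiples of $\varepsilon_0/4$. It suffices to find an $\varepsilon_0/2$-equilibrium of the rounded game.

Let $\xi_h$ be the probability that player $h$ takes her first action, and let $\Delta_h(\xi)\in[-1,1]$ be its expected advantage over her second. Put
\[
F_h(\xi)=\min\{\max\{\xi_h+\Delta_h(\xi),0\},1\}.
\]
If $\Delta_h\ge0$, her gain from deviating is $(1-\xi_h)\Delta_h\le\min(1-\xi_h,\Delta_h)=|F_h-\xi_h|$. The case $\Delta_h<0$ is symmetric.

Apply Step 3 above to this $F$, computing each $F_h$ by a separate circuit of bounded size. Let $\Gamma_h$ consist of state gate $h$ and all gates reached by tracing its input backwards, stopping at state gates. Degrees are bounded and there are finitely many rounded payoff tables. So we can build the network such that $\Gamma_h$, with its parameters, belongs to a finite family that does not depend on the game.

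Consider the choosers in $\Gamma_h$ other than the leaders and rivals of state gates $h'\ne h$. Their gains from deviating are continuous functions of the waiting probabilities in $\Gamma_h$. If all these gains vanish, then $\xi_h=F_h(\xi)$, as in Step 3. By compactness, there is $\varepsilon>0$ such that gains of at most $\varepsilon$ imply $|\xi_h-F_h(\xi)|\le\varepsilon_0/2$. One $\varepsilon$ serves the whole finite family. By Lemma~\ref{lem:reduce}, every undominated $\varepsilon$-equilibrium therefore yields an $\varepsilon_0/2$-equilibrium of the rounded game.\qed

\subsection{Proofs of Theorems \ref{thm:pure} and \ref{thm:welfare} and Corollary \ref{cor:finest}}

\begin{lemma}\label{lem:sym}
If $b$ and $a$ form a cycle, then so do $a$ and $b$.
\end{lemma}

\begin{proof}
We are given $A\succ_a j\succ_a k$ and $B\succ_b i$, with $i\in A$ and $k\in B$. If $i\succ_b j$, then $B\succ_b i\succ_b j$ and $(A\setminus\{i\})\cup\{j\}\succ_a k$, which has the form \eqref{eq:cycle}. Otherwise let $w$ be the lowest member of $B\cup\{j\}$ at $b$, and put $B'=(B\cup\{j\})\setminus\{w\}$. Then $B'\succ_b w\succ_b i$. Also $B'$ contains $j$ or $k$, and both are below all of $A$ at $a$.
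\end{proof}

\subsubsection*{Step 1: When Cross-Tier Acyclicity Fails}

Take distinct schools $a,b,c$ with $t_a,t_c<t_b$, and $A,B,i,j,k$ as in \eqref{eq:cycle}. Given a top-tier school $s^*\ne a$, we may take $c=s^*$. Give $i$, $j$ and $k$ the utilities of students 1, 2 and 3 in Example~\ref{ex:main}. The other members of $A$ accept only $a$, the other members of $B$ accept only $b$, and all remaining students accept no school.

Under truthful DA, $b$ rejects $i$, then $a$ rejects $k$, and then $b$ rejects $j$. So the SOSM assigns $A$ to $a$, $B$ to $b$ and $j$ to $c$.

Under TDA, $i$ and $j$ are choosers and all other students are plain. Either chooser is admitted if she commits. If $i$ commits, then $a$ rejects $k$, and $B$ fills $b$. If $i$ waits, then $k$ enters $a$, and the remaining seat at $b$ goes to $j$ if she waits and to $i$ otherwise. The reduced game is therefore the one in Example~\ref{ex:main}. By Lemma~\ref{lem:reduce}, there is no pure undominated equilibrium. This proves the ``only if'' part of Theorem~\ref{thm:pure}.

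In each of the four outcomes, the only possible changes from the SOSM are that $a$ gets $k$ in place of $i$, that $b$ gets $i$ or $j$ in place of $k$, and that $c$ loses $j$. So every school is weakly worse off. When both choosers wait, $a$, $b$ and $c$ are all harmed. The matching is then unstable, because $i$ is unassigned and outranks $k$ at $a$. With $\alpha=\varepsilon/2$ and $\beta=1-\varepsilon/2$, this has probability at least $1-\varepsilon$. This proves part 2 of Theorem~\ref{thm:welfare}.

For Corollary~\ref{cor:finest}, choose $b$ in the last tier and distinct $a,c$ in earlier tiers, with $s^*\in\{a,b,c\}$. Take unit quotas, order three students as in Example~\ref{ex:main}, and apply the same argument.

\subsubsection*{Step 2: Improvements on the SOSM}

From now on assume cross-tier acyclicity, fix the utilities, and let $\mu$ be the SOSM. Define the \textbf{blocks} to be the tiers, except that the first two tiers form one block if $|S_1|=1$. At least two schools precede every block after the first. Hence schools in different blocks never form a cycle.

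An \textbf{improvement} is a matching $\rho$ that every student weakly prefers to $\mu$. Student $i$ is a \textbf{mover} if $\rho(i)\ne\mu(i)$. For a school $s$ that is desired under $\mu$, let $j_s$ be the student of highest priority who desires it.

\begin{lemma}\label{lem:improve}
\begin{enumerate}
\item Every nonempty set $Z$ of desired schools contains a school $s$ with $\mu(j_s)\notin Z$.
\item In an improvement, every mover leaves a school, and each school loses as many students as it gains.
\item In an improvement, every mover stays in the same block.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose part 1 fails. Then the map $s\mapsto\mu(j_s)$ has a periodic orbit in $Z$. Move $j_s$ to $s$ for each $s$ on this orbit. Enrollments are unchanged. Anyone who now desires $s$ desired it before, so she is below its old class and below any student who moved there. The new matching is thus stable, and some students prefer it to $\mu$, a contradiction.

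For part 2, a school that gains a mover is desired, hence full under $\mu$. So it loses at least as many students as it gains. Total gains equal the number of movers, which forces equality at each such school and leaves no other movers.

For part 3, regard each mover as an edge from her old school to her new one. By part 2, each edge lies on a simple directed cycle $s_0,\dots,s_{r-1}$, with indices modulo $r\ge2$. By part 1, we may choose $s_0$ such that $j=j_{s_0}$ is assigned to none of these schools. Let $G_l=\mu^{-1}(s_l)$, and let $x_l\in G_l$ be the mover from $s_l$ to $s_{l+1}$. The sets $G_l$ are disjoint, have sizes $q_{s_l}$ and omit $j$. By stability,
\[
G_l\succ_{s_l}x_{l-1}\ \text{ for all } l,\qquad\text{and}\qquad G_0\succ_{s_0}j\succ_{s_0}x_{r-1}.
\]
Call any distinct schools $s_l$, sets $G_l$ and students $x_l\in G_l$ and $j$ with these properties a \textbf{ring}. We show that each ring lies in one block.

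Take a shortest ring that does not. If $r=2$, its schools form a cycle across blocks, which is impossible. So $r\ge3$.

We claim that some $s_l\ne s_0$ has a neighbor in another block, and that the other schools of the ring still meet two blocks. If the ring meets at least three blocks, take two neighbors in different blocks and choose one that is not $s_0$. If it meets exactly two, one of these blocks contains at least two schools of the ring. At least two of those schools have a neighbor in the other block, and we choose one that is not $s_0$.

\emph{Case 1: $b=s_{l+1}$ and $s_l$ are in different blocks.} Let $w=j$ if $b=s_0$, and otherwise let $w$ be the lowest member of $G_{l+1}$ at $b$. In both cases $w\succ_b x_l$. Suppose $x_{l-1}\succ_b w$, and let $G'$ be $G_{l+1}$ with its lowest member replaced by $x_{l-1}$. Then
\[
G'\succ_b w\succ_b x_l\qquad\text{and}\qquad G_l\succ_{s_l}x_{l-1},
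\]
so $s_l$ and $b$ form a cycle, which is impossible. Hence $w\succ_b x_{l-1}$, and deleting $s_l$ and $G_l$ leaves a ring.

\emph{Case 2: $a=s_{l-1}$ and $s_l$ are in different blocks.} Let $w=j$ if $a=s_0$, and otherwise let $w=x_{l-2}$. Since $r\ge3$, we have $w\notin G_{l-1}\cup G_l$. If $w\succ_a x_l$, then
\[
G_{l-1}\succ_a w\succ_a x_l\qquad\text{and}\qquad G_l\succ_{s_l}x_{l-1},
\]
so $s_l$ and $a$ form a cycle, which is impossible. Hence $x_l\succ_a w$. Delete $s_l$ and $G_l$, and let $x_l$ take the place of $x_{l-1}$ as the distinguished member of $G_{l-1}$. This leaves a ring.

In both cases we obtain a shorter ring meeting two blocks, a contradiction.
\end{proof}

\subsubsection*{Step 3: Choosing Undominated Reports}

Put $t_\emptyset=\infty$. Let $Q_i^0$ list the schools $s$ that $i$ weakly prefers to $\mu(i)$ and that satisfy $t_s\le t_{\mu(i)}$. Order them by tier, and by true preference within each tier. If $\mu(i)$ is a school, it is the last entry. As there are finitely many reports, some undominated report $Q_i$ is always at least as good as $Q_i^0$.

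We claim that $Q_i$ begins with $Q_i^0$. By stability of $\mu$ and Lemma~\ref{lem:basic}, any set of schools that $i$ desires can occur as her set of unattainable schools. Let $\Lambda$ be the longest common beginning of the two reports, and suppose $Q_i^0$ has a next entry $s$.

When exactly the schools of $\Lambda$ are unattainable, $Q_i^0$ gives $s$. So $Q_i$ has a next entry $s'$, which $i$ strictly prefers to $s$. If $t_{s'}\le t_s$, then $s'$ would precede $s$ in $Q_i^0$ and so belong to $\Lambda$, which it does not. Hence $t_{s'}>t_s$, and the aligned list $Q_i$ omits $s$. Now let exactly the desired schools other than $s$ be unattainable. Then $Q_i^0$ gives $s$, the best available outcome, and $Q_i$ does not. This contradiction proves the claim.

If $\mu(i)=\emptyset$, then in fact $Q_i=Q_i^0$. A further entry would be unacceptable, and $i$ would receive it when exactly her acceptable schools are unattainable.

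\subsubsection*{Step 4: Verifying the Equilibrium}

Let $\nu=DA(Q)$. Every school that a student lists ahead of her assignment under $\mu$ is one she desires. So $\mu$ is stable for the lists $Q$, and student-optimality makes $\nu$ an improvement.

Suppose some student $i$ prefers an attainable school $s$ to $\nu(i)$. Let $\nu'$ be the DA outcome when her list is replaced by $(s,\mu(i))$, or by $(s)$ if $\mu(i)=\emptyset$. This list need not be aligned, as we use it only for the analysis. We have $\nu'(i)=s$. Also $\mu$ is stable for the new lists, so $\nu'$ is an improvement.

\begin{lemma}\label{lem:top}
Under $\nu$, every top-tier school has its SOSM class. The same holds under $\nu'$ if $\mu(i)$ is in the first block.
\end{lemma}

\begin{proof}
Let $\rho$ be the matching in question, and let $Z$ be the set of schools in the first block that gain a mover. By part 2 of Lemma~\ref{lem:improve}, it suffices to show that $Z\cap S_1=\emptyset$. Suppose not, and take $z\in Z$ such that $j=j_z$ has $\mu(j)\notin Z$.

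Every mover who starts in the first block starts in $Z$. So $j$ either does not move or moves within a later block. In particular, $j\ne i$ if $\rho=\nu'$, so $j$ submits $Q_j$.

Next, $t_z\le t_{\mu(j)}$. This is clear if $z\in S_1$. Otherwise $S_1$ is a single school, which belongs to $Z$, and $t_{\mu(j)}\ge2=t_z$. Thus $Q_j$ lists $z$ ahead of $\mu(j)$. It also lists $z$ ahead of $\rho(j)$, which equals $\mu(j)$ or lies in a later block. But $z$ admits a mover, who desires $z$ under $\mu$ and therefore has lower priority than $j$. This contradicts the stability of $\rho$ for the submitted lists.
\end{proof}

By Lemma~\ref{lem:improve}, $s$, $\mu(i)$ and $\nu(i)$ are schools in one block. If this block is $S_1\cup S_2$, then Lemma~\ref{lem:top} places all three in $S_2$. So they always lie in one tier. Since $i$ prefers $s$ to $\nu(i)$, and weakly prefers $\nu(i)$ to $\mu(i)$, her report lists $s$ ahead of $\nu(i)$. This contradicts part 1 of Lemma~\ref{lem:basic}.

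Hence $Q$ is a pure undominated equilibrium, which proves the ``if'' part of Theorem~\ref{thm:pure}. Top-tier schools have their SOSM classes by Lemma~\ref{lem:top}. Every school keeps its enrollment, and each student it gains is below its whole SOSM class. So every school is weakly worse off, which proves part 1 of Theorem~\ref{thm:welfare}.\qed

\subsection{Proof of Theorem \ref{thm:large}}

In an exam-based market, each round is a serial dictatorship. Students take turns in exam order, and each unassigned student takes the first school of that tier on her list that has a free seat. Let $N_{s,j}(Q)$ be the number of seats at $s$ taken before the turn of $j$ in round $t_s$.

\begin{lemma}\label{lem:lip}
Let $Q^-$ be obtained from $Q$ by emptying the list of student $i$. Then $N_{s,j}(Q)-N_{s,j}(Q^-)\in\{0,1\}$ for all $s$ and $j$. Consequently, any change in the report of $i$ changes $N_{s,j}$ by at most one. If it does not change her assignment, it does not change $N_{s,j}$.
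\end{lemma}

\begin{proof}
The runs under $Q$ and $Q^-$ agree until $i$ takes a seat. From then on, compare the free seats and the set of assigned students other than $i$. We claim that there is always exactly one difference: either one school has one free seat fewer under $Q$, or one student is assigned only under $Q^-$.

In the first case, a student acts differently only if she takes the last seat of that school under $Q^-$. Under $Q$ she then takes another seat or none, so one difference remains. In the second case, only the student concerned can act differently, and if she takes a seat we return to the first case. This proves the claim and the first two statements. For the last, note that the run depends on the report of $i$ only through the seat she takes.
\end{proof}

Fix a mixed equilibrium, and let $f_{is}=\Pr(N_{s,i}=q_s)$. Call $s$ \textbf{safe} for $i$ if $f_{is}\le\delta/4$. The students for whom $s$ is safe form an upper segment of $\succ_s$. Let $\mu^*(i)$ be the best outcome for $i$ among $\emptyset$ and her safe schools.

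Let $e_i^+$ and $e_i^-$ be the probabilities that $i$ does better and worse than $\mu^*(i)$. Put $e_i=e_i^++e_i^-$ and $D=\sum_i e_i$. Our first aim is to bound $D$.

\subsubsection*{Step 1: Fluctuations}

The Efron--Stein inequality \citep{efron,steele} states that a function $N$ of independent random variables $Q_i$ satisfies
\[
\operatorname{Var}N\le\tfrac12\sum_i\E\bigl[(N(Q)-N(Q^{(i)}))^2\bigr],
\]
where $Q^{(i)}$ is obtained by redrawing $Q_i$ independently. The assignment of $i$ differs between $Q$ and $Q^{(i)}$ with probability at most $2e_i$. Lemma~\ref{lem:lip} therefore gives $\operatorname{Var}N_{s,j}\le D$, and hence
\begin{equation}\label{eq:var}
f_{js}\,(q_s-\E N_{s,j})^2\le D\qquad\text{for all } j \text{ and } s.
\end{equation}

Suppose $s$ is unsafe for someone, and let $j$ be the highest such student. Then \eqref{eq:var} gives $q_s-\E N_{s,j}\le2\sqrt{D/\delta}$. This bounds the expected number of seats at $s$ that are empty or held by students for whom $s$ is unsafe. A student who does better than $\mu^*(i)$ holds such a seat, so
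\begin{equation}\label{eq:up}
\sum_i e_i^+\le2m\sqrt{D/\delta}.
\end{equation}

\subsubsection*{Step 2: Incentives}

Write $f_i=f_{is}$ if $\mu^*(i)=s$, and $f_i=0$ if $\mu^*(i)=\emptyset$. We claim that
\begin{equation}\label{eq:ic}
\delta e_i\le e_i^++f_i .
\end{equation}
Nobody receives an unacceptable school in equilibrium, since deleting such schools from her report would be profitable. So if $\mu^*(i)=\emptyset$, then $e_i^-=0$ and the claim holds.

Otherwise let $s=\mu^*(i)$ and $v=u_i(s)\in[\delta,1]$. By Lemma~\ref{lem:lip}, whenever $N_{s,i}<q_s$, a seat at $s$ would also be free at her turn if she listed only $s$. This deviation is thus worth at least $(1-f_i)v\ge v-f_i$. Her equilibrium payoff is at most $v+(1-\delta)e_i^+-\delta e_i^-$. Comparing the two proves \eqref{eq:ic}.

\subsubsection*{Step 3: Counting}

If $e_i>1/2$, then $f_i\le\delta/4<\delta e_i/2$, and \eqref{eq:ic} gives $\delta e_i\le2e_i^+$.

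Now fix $s$, and consider the students with $\mu^*(i)=s$ and $e_i\le1/2$. Each of them enters $s$ with probability at least $1/2$. If $i$ is the $l$th lowest of them, then $q_s-\E N_{s,i}\ge l/2$, so $f_i\le4D/l^2$ by \eqref{eq:var}. The sum of $f_i$ over these students is therefore at most
\[
\int_0^\infty\min\{1,4D/x^2\}\,dx=4\sqrt D .
\]
Summing over all students and using \eqref{eq:up}, we obtain
\[
\delta D\le2\sum_ie_i^++4m\sqrt D\le8m\sqrt{D/\delta}.
\]
Hence $D\le64m^2/\delta^3$.

\subsubsection*{Step 4: Adjusting the Quotas}

Let $n_s^*$ be the number of students with $\mu^*(i)=s$. Put $q_s^*=n_s^*$ if $s$ is unsafe for someone, and $q_s^*=\max(q_s,n_s^*)$ otherwise. If $i$ desires $s$ under $\mu^*$, then $s$ is unsafe for her. So $s$ is full under $q^*$, and all its students are above her. Thus $\mu^*$ is stable under $q^*$.

Let $n_s\le q_s$ be the expected equilibrium enrollment of $s$. Then $\sum_s|n_s^*-n_s|\le2D$. If $s$ is unsafe for someone, Step 1 gives $q_s-n_s\le2\sqrt{D/\delta}$. Otherwise $|q^*_s-q_s|\le|n_s^*-n_s|$. Therefore
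\[
\sum_s|q_s^*-q_s|\le2D+2m\sqrt{D/\delta}\le\frac{128m^2}{\delta^3}+\frac{16m^2}{\delta^2}\le\frac{144m^2}{\delta^3}.
\]
This completes the proof.\qed

\section{Additional Example}\label{app:example}

\begin{example}[A large top-tier school loses its entire class]\label{ex:large}
Start from Example~\ref{ex:main} with $\alpha=\beta=1/2$. Add a tier 1 school $a'$ and a tier 2 school $b'$, with $n$ seats each. Add a plain student $h$ with list $(c,b')$, a set $Y$ of $n$ plain students with list $(a',b')$, and a set $X$ of $n$ choosers who value $b'$ at $1$ and $a'$ at $1/3$. The new plain students value their two schools at $1$ and $1/2$. The exams are
\[
\text{tier 1: } 1\succ2\succ3\succ h\succ X\succ Y,\qquad
\text{tier 2: } Y\succ h\succ X\succ3\succ2\succ1 .
\]
Under truthful DA, student 2 displaces $h$ from $c$. The application of $h$ to $b'$ starts a chain of rejections that ends with $X$ at $a'$, $Y$ at $b'$ and $h$ unassigned. Every school then has its best students among those who accept it. As the SOSM is the worst stable matching for schools, it is the only stable matching.

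Under TDA, students 1 and 2 play as before in every undominated equilibrium. So $h$ enters $c$ with probability $1/2$. Each member of $X$ who waits lets one member of $Y$ into $a'$, so exactly $n$ members of $X\cup Y$ apply to $b'$. All of them are admitted when $h$ is at $c$. Waiting is thus worth at least $1/2>1/3$, and all of $X$ wait.

With probability one, school $a'$ enrolls $Y$ instead of $X$. The number of schools and the utility gap do not depend on $n$, so Theorem~\ref{thm:large} would be false with $q^*=q$.\hfill$\square$
\end{example}

\end{document}
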